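\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Attenuation law for dispersive rarefaction shocks in undamped strain-softening chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove laws for the shape, speed and attenuation of the front of a dispersive rarefaction shock (DRS) in an undamped strain-softening chain. They hold for the lattice equations themselves, at finite amplitude and for arbitrarily long times, and they do not use integrability. The front follows a self-similar fan that does not depend on the striker, and a persistent leading crest falls behind sound at a rate at least proportional to its height. After an impact of momentum $P\ge1$ in lattice units, this crest cannot stay above a constant multiple of $(P/t)^{1/2}$ up to time $t$. This is the decay law of a dissipative shock, obtained without dissipation. It is strictly faster than the $t^{-1/3}$ decay produced by dispersion alone.
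\end{abstract}
\maketitle

The response of a nonlinear chain to impact depends on the curvature of its force law. Strain-hardening chains can carry compression over any distance as solitary waves~\cite{Nest}. In strain-softening chains, Herbold and Nesterenko found that a compressive pulse disintegrates~\cite{HN}. Yasuda \emph{et al.} described its evolution by characteristics up to the time of wave breaking~\cite{Yasuda}. Kim \emph{et al.} then observed the resulting \textit{dispersive rarefaction shock} (DRS) in a chain of hollow elliptical cylinders (HECs)~\cite{Kim}. Their experiments and simulations showed a back-tilted front with an oscillatory tail, a crest that moves more slowly after a harder impact, and strong attenuation even without damping. These findings concern particular chains of up to a few hundred cells.

Analytical work on such waves has mostly used approximate or integrable models. Quasi-continuum, modulation and integrable approximations reproduce simulated lattice shocks and rarefactions well~\cite{models}. Long-time asymptotics are known for the Toda lattice~\cite{Toda} and for the Korteweg--de Vries (KdV) equation~\cite{KdV,Isoard}. For non-integrable chains, the KdV approximation is justified for small long waves over a limited time~\cite{approx}. At finite amplitude the continuum limit is justified while it stays smooth~\cite{BLL}, and convergence to the entropy solution fails once a shock forms~\cite{BJ}. The crest of a long pulse, however, begins to decay only after breaking. We know of no earlier proof of a decay rate in this regime.

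In this Letter, we prove such a rate for smooth strain-softening force laws, together with the shape of the front and the slowing of its crest. The proofs need no description of the oscillatory tail. They are given in full in the Supplemental Material (SM) below.

We use the discrete element model of Ref.~\cite{Kim} without damping, on a semi-infinite chain. Let $x_n$ be the displacement of particle $n$, with $v_n=\dot x_n$ and $r_n=x_{n-1}-x_n$. Then
\begin{equation}\label{eom}
\dot r_n=v_{n-1}-v_n,\qquad \dot v_n=F(r_n)-F(r_{n+1}),\qquad n\ge1,
\end{equation}
and these variables vanish at $t=0$. The HEC force is $A(\delta_0+\Delta x)^p-A\delta_0^p$ with $0<p<1$. Measuring displacement in units of $\delta_0$ and time in units of $(m/pA\delta_0^{p-1})^{1/2}$, where $m$ is the particle mass, gives $F(r)=[(1+r)^p-1]/p$.

More generally, we allow any smooth $F$ with $F(0)=0$ and $F'(0)=1$. We assume that the velocities stay bounded, and that the $r_n$ stay in a compact interval $\mathcal R$ around $0$ on which $F'>0$ and $F''<0$. For an HEC impact of finite energy, this asks only that the bonds stay away from the singular point $r=-1$, which is automatic at energies below $1/(1+p)$. Throughout, $c$ and $C$ are positive constants that depend only on $F$, $\mathcal R$ and the velocity bound.

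The end velocity $v_0(t)$ may be any continuous function with $v_0(0)=V>0$. We let $P\ge1$ be an upper bound on both the momentum and the energy of the chain. A striker of mass $M$ that stays attached obeys $M\dot v_0=-F(r_1)$, and one can take $P=\max(1,2MV,MV^2/2)$.

In the continuum limit, a right-going wave with particle velocity $h$ has compression $\rho(h)$, force $f(h)$ and speed $\sigma(h)$, where
\begin{equation}
h=\int_0^{\rho}\sqrt{F'(r)}\,dr,\qquad f=F(\rho),\qquad \sigma=\sqrt{F'(\rho)} .
\end{equation}
Thus $f'=\sigma$ and $\sigma'=F''/2F'<0$. We take $\mathcal R$ to contain $\rho(V)$. The \textit{fan of height $h$} is the function $Z_h(\xi)$ equal to $h$ for $\xi\le\sigma(h)$, to $\sigma^{-1}(\xi)$ for $\sigma(h)\le\xi\le1$, and to $0$ for $\xi\ge1$.

To put particles and bonds on the same scale, we define the amplitudes
\begin{equation}
z_{2n}=v_n,\qquad z_{2n-1}=\rho^{-1}(r_n),
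\end{equation}
and place element $k$ at position $k/2$. The \textit{front} at time $t$ is the largest set $\{k\ge k_c\}$ on which $z_k$ is non-increasing. Its first element is the \textit{leading crest}, with position $Y(t)=k_c/2$ and height $H(t)=z_{k_c}$. If there is no such set, we put $H=0$ and $Y=\infty$. The height that the crest sustains up to time $T$ is
\[
H_*(T)=\inf_{0\le t\le T}H(t).
\]

Our first result gives the shape of the front. If $0<h<H_*(T)$ and $Y(T)\le\sigma(h)T$, then
\begin{equation}\label{shape}
\sum_{k\ge2\sigma(h)T}\big[\min(z_k(T),h)-Z_h(k/2T)\big]^2\le Ch^{3/2},
\end{equation}
and each difference in the sum is at most $Ch^{1/2}T^{-1/3}$ in size. The same sum for the fan alone is of order $h^3T$, whereas the error does not grow with time. For the HEC law the back-tilted front is therefore $r_n\approx(t/n)^{2/(1-p)}-1$, whatever the striker.

For a heavy striker we can describe the whole chain, with no condition on the crest:
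\begin{equation}\label{striker}
\sum_{k\ge1}\big[z_k(T)-Z_V(k/2T)\big]^2\le C\big(V^{3/2}+T^2/M\big).
\end{equation}
At fixed $V$, the error is small compared with the energy of the fan when $1\ll T\ll M$. For a piston ($M=\infty$) it is bounded for all time. The top of the fan moves at the simple-wave speed, which for the HEC law is
\[
\sigma(V)=\big[1+\tfrac12(1+p)V\big]^{-(1-p)/(1+p)} .
\]
This decreases with the striker velocity, which is the trend found in Ref.~\cite{Kim}.

The slowing persists after breaking and for any end loading. Let $D(T)$ be the supremum of the lag $\max(t-Y(t),0)$ over $T/2\le t\le T$. Our second result is
\begin{equation}\label{slow}
D(T)/T\ge c\,H_*(T)-T^{-1/2}.
\end{equation}
A crest that stays high must thus fall behind sound. In doing so it draws out a long fan, and the momentum of that fan is limited by $P$. This leads to our main result:
\begin{equation}\label{main}
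H_*(T)\le C\sqrt{P/T}\qquad\text{for every }T>0 .
\end{equation}
Equivalently, the leading crest cannot stay above a level $h$ for longer than $CP/h^2$. The bound is not an effect of an early transient, since we also prove $\liminf_{t\to\infty}t^{1/2}H(t)\le C\sqrt P$.

Suppose that $T\ge1$ and that the crest has not regrown, in the sense that $H(T)\le2H_*(T)$. Then the potential energy $\Psi(r)=\int_0^rF$ in any bond of the front, and the total energy $E_{\rm front}$ of its elements $k\ge1$, obey
\begin{equation}\label{energy}
\Psi\le CP/T,\qquad E_{\rm front}\le CP^{3/2}T^{-1/2}.
\end{equation}
The remaining energy lies behind the leading crest. These are the scalings of Lax's N-wave~\cite{Lax}, in which a shock dissipates the missing energy. Here the tail takes that energy instead.

The proofs rest on two inequalities of opposite direction. The first uses the energy measured relative to a uniform state of amplitude $h$. Its flux has a fixed sign where the front crosses the level $h$, and this keeps the front from falling below the fan. The second follows a weighted momentum along a ray of speed $\sigma(h)$. By concavity of $F$, any departure from the fan drains that momentum, and this keeps the front from rising above the fan. The first is a form of the relative entropy method~\cite{relent}. The second is a one-sided lattice version of the Hopf--Lax formula~\cite{Lax}, and it uses the sign of the nonlinearity as do the virial estimates of Mu\~noz and Ponce~\cite{MP}. Together they leave too little room for a high crest to keep up with sound.

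Equation~\eqref{main} separates rarefaction from dispersion, whose effects were assessed jointly in Ref.~\cite{Kim}. In the harmonic chain with $M=1$, one has $z_k=V[J_k(2t)+J_{k+2}(2t)]$, where $J_k$ is a Bessel function. This is positive and decreasing in $k$ for $k\ge2t$, and of order $t^{-1/3}$ at $k\approx2t$. Dispersion alone therefore reduces the energy at the crest only as $t^{-2/3}$. Softening improves this to $t^{-1}$ or better.

The exponent $1/2$ is also the best possible for the largest amplitude in an undamped chain. Up to an exponentially small part, the chain energy $E$ lies in the first $CT$ cells, so $\max_k|z_k|\ge c\sqrt{E/T}$ at large $T$. The rate in Eq.~\eqref{main} thus cannot be improved while the leading crest is the largest amplitude. We do not prove a matching lower bound once the tail is higher. In the KdV equation the first crest eventually decays faster, as $t^{-2/3}$ up to logarithms~\cite{KdV,Isoard}.

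In summary, we have derived the back-tilted front of the DRS, the slowing of its crest, and an attenuation law from the undamped lattice equations. The results cover finite amplitudes and times beyond wave breaking. They concern the first crest, and do not describe the modulated tail or bound the crests within it. We have not evaluated the constants, which a quantitative comparison with the 26-cell experiment would require. Extensions to damped and heterogeneous chains are natural next steps.

\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We write $y_\pm=\max(\pm y,0)$. Equation~\eqref{eom} gives $|\dot z_k|\le C(|z_{k-1}|+|z_{k+1}|)$ for $k\ge1$. Hence these amplitudes are uniformly Lipschitz in time, and iteration gives $|z_k|\le C(Ct)^k/k!$. This justifies all sums below and the confinement of energy used above. It also shows that $x_n=\sum_{i>n}r_i$, and that $z_k\ge0$ on the front.

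\section{Momentum bound}

Let $G_m(t)=\int_0^tJ_m(2s)\,ds$ for integers $m\ge0$. We use two classical facts. The areas of the successive arches of $J_m$ on $(0,\infty)$ decrease~\cite{Cooke}, and the first positive zero is $m+O(1+m^{1/3})$~\cite{Watson}.

Cauchy's formula for the generating function, on the circle of radius $e^u$, gives $|J_m(x)|\le e^{-mu}I_0(x\sinh u)$. Take $u=X^{-1/3}$ and use $\int_0^yI_0\le Ce^y/\sqrt y$. This yields
\[
\int_0^X|J_m(x)|\,dx\le C\exp[(X-m)X^{-1/3}],\qquad X\ge1 .
\]
In particular, the area of the first arch is bounded uniformly in $m$. For $T\ge1$ and $t\le T$ we conclude that
\begin{equation}\label{G}
0\le G_m(t)\le C\exp[-(m/2-t)_+/T^{1/3}].
\end{equation}

Put $\phi_n=\sum_{j>n}x_j$. Then $\dot\phi_0$ is the momentum of the chain, and for $n\ge1$
\[
\ddot\phi_n-(\phi_{n-1}-2\phi_n+\phi_{n+1})=-g_n,\qquad g_n=r_{n+1}-F(r_{n+1}).
\]
Concavity gives $g_n\ge0$, and the energy bound gives $\sum g_n\le CP$. By Duhamel's formula and the method of images,
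\[
\phi_n(t)=\int_0^t[G_{2n-1}+G_{2n+1}](s)\,\dot\phi_0(t-s)\,ds
+\sum_{j\ge1}\int_0^t[G_{2(n+j)}-G_{2|n-j|}](s)\,g_j(t-s)\,ds .
\]
One can check this from the Laplace transform of $J_m(2t)$, which is $\varrho^m/(\varrho+\varrho^{-1})$ with $\varrho=(\sqrt{s^2+4}-s)/2$. Dropping the negative term and using Eq.~\eqref{G}, we obtain
\begin{equation}\label{phi}
\phi_n(t)\le CP\big[(t-n)_++T^{1/3}e^{-(n-t)_+/T^{1/3}}\big],\qquad t\le T .
\end{equation}
This also holds for $n=0$. Under any end loading, the momentum and energy are at most $CT$ up to time $T$. Hence, independently of $P$,
\begin{equation}\label{far}
\phi_n(t)\le CT^{-5}\qquad\text{for } n\ge t+\sqrt T,\quad t\le T .
\end{equation}

\section{Level inequality}\label{sec:level}

For a level $h\ge0$ with $\rho(h)\in\mathcal R$, define
\[
e_k(z;h)=\begin{cases}hz-z^2/2,&k\text{ even},\\ f(h)\rho(z)-\Psi(\rho(z)),&k\text{ odd},\end{cases}
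\qquad
\mu_k(z;h)=\partial_he_k=\begin{cases}z,&k\text{ even},\\ \sigma(h)\rho(z),&k\text{ odd}.\end{cases}
\]
The function $\mu_k$ is increasing and Lipschitz in $z$. The difference $e_k(h;h)-e_k(z;h)$ lies between $c(z-h)^2$ and $C(z-h)^2$. For a summable sequence $\hat z$, put
\[
Q[\hat z]=\sum_{k\ge1}e_k(\hat z_k;h)-t\,hf(h).
\]
Let $\omega_{2n}=v_n-h$ and $\omega_{2n-1}=F(r_n)-f(h)$. Equation~\eqref{eom} gives $\frac{d}{dt}e_k(z_k;h)=\omega_k\omega_{k+1}-\omega_{k-1}\omega_k$. For fixed $K\ge0$, therefore,
\begin{equation}\label{flux}
\frac{d}{dt}\sum_{k>K}e_k(z_k;h)-hf=-\omega_K\omega_{K+1}.
\end{equation}

Now let $0<h<H_*(T)$ and $t\le T$. The index $K(h,t)=\max\{k:z_k>h\}$ belongs to the front. The \textit{truncated wave} is $\hat z_k=h$ for $k\le K(h,t)$ and $\hat z_k=z_k$ otherwise. It equals $h$ behind the crest and $\min(z_k,h)$ on the front. Write $Q(h,t)$ for its value of $Q$. We claim that
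\begin{equation}\label{level}
Q(h,0)=0,\qquad \partial_tQ\ge c\,(z_K-h)(h-z_{K+1})\ge0,\qquad K=K(h,t).
\end{equation}

Fix a time $t_1$ and let $K=K(h,t_1)$. For $t$ near $t_1$ we still have $z_K>h$, so the terms with $k\le K$ are constant. If $k>K$ and $z_k(t_1)<h$, monotonicity of the front shows that $z_j(t)<h$ for all $j\ge k$, so $\hat z_k=z_k$. For the finitely many $k>K$ with $z_k(t_1)=h$, both $e_k(\hat z_k;h)$ and $e_k(z_k;h)$ equal $e_k(h;h)+O((t-t_1)^2)$. Thus $Q$ is differentiable at every time, with the bounded derivative \eqref{flux}. This proves Eq.~\eqref{level}.

Since $e_k(z;h)$ is stationary at $z=h$, we also have
\begin{equation}\label{B}
Q(h,t)=\int_0^hB(s,t)\,ds,\qquad B(h,t)=\sum_{k\ge1}\mu_k(\hat z_k;h)-t(f+\sigma h).
\end{equation}
We set $B(0,t)=0$.

\section{Ray inequality}

A \textit{ray} consists of a level $h\ge0$, an end time $S>0$, a center $X(t)=y_0+\sigma(h)t$, and a width $L(t)$ given by
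\[
L^3=\ell^3+\frac{t(S-t)}{S+\ell^3},\qquad 0\le t\le S .
\]
We require $y_0\ge2\ell$ and $\ell\ge\ell_0$, where the constant $\ell_0\ge4$ satisfies $\ell_0^{-2}\le\min\sigma$. The width equals $\ell$ at both ends, and at fixed $t$ it increases with $S$. Direct calculation gives
\[
|\dot L|\le L^{-2},\qquad|\ddot L|\le L^{-5},\qquad\int_0^SL^{-4}dt\le C/\ell .
\]

Let $\psi(\xi)$ be the probability density proportional to $(1-\xi^2)_+^4$, and put
\[
\chi(y,t)=\int(y-X-L\xi)_+\psi(\xi)\,d\xi,\qquad \xi_n=(n-\tfrac12-X)/L .
\]
Define weights by
\[
\theta_{2n}=\chi(n+\tfrac12)-\chi(n-\tfrac12),\qquad
\sigma\theta_{2n-1}=-\chi_t(n-\tfrac12)=\int_{-\infty}^{\xi_n}(\sigma+\dot L\xi)\psi\,d\xi .
\]
They lie in $[0,1]$, vanish at positions up to $X-L-1$, and equal $1$ from $X+L+1$ on. In particular $\theta_0=\theta_1=0$. The differences
\[
\kappa_n=\theta_{2n}-\theta_{2n-2}=\frac1L\int_{-1}^1(1-|s|)\,\psi(\xi_n+s/L)\,ds
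\]
are nonnegative and sum to $1$. They satisfy $\kappa_n\ge c\psi(\xi_n)/L$, because $\psi$ is unimodal.

We claim that the quantity
\[
\mathcal B(t)=\sum_{k\ge1}\big[\theta_k\mu_k(z_k;h)+(1-\theta_k)\mu_k(h;h)\big]-t(f+\sigma h)
\]
obeys, for every solution,
\begin{equation}\label{ray}
\mathcal B(S)+c\int_0^S\sum_n\kappa_n\,[r_n-\rho(h)]^2\,dt\le C(hy_0+1/\ell).
\end{equation}

Since $\dot\theta_{2n}=\sigma(\theta_{2n-1}-\theta_{2n+1})$, the velocities cancel after summation by parts, leaving
\[
\dot{\mathcal B}=\sum_n\big\{\kappa_n[F(r_n)-f]-\chi_{tt}(n-\tfrac12)\,(r_n-\rho)\big\}.
\]
To compare the two coefficients, we use
\begin{align*}
\chi_{tt}(n-\tfrac12)&=L^{-1}(\sigma+\dot L\xi_n)^2\psi(\xi_n)-\ddot L\int_{-\infty}^{\xi_n}\xi\psi\,d\xi,\\
\kappa_n&=L^{-1}\psi(\xi_n)+\frac{1}{6L^3}\int_{-1}^1(1-|s|)^3\,\psi''(\xi_n+s/L)\,ds .
\end{align*}
Here $|\int_{-\infty}^{\xi_n}\xi\psi\,d\xi|\le\psi(\xi_n)\le C(L\kappa_n)^{1/2}$ and $|\psi''|\le C\psi^{1/2}$. The Cauchy--Schwarz inequality then gives
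\[
|\sigma^2\kappa_n-\chi_{tt}(n-\tfrac12)|\le CL^{-5/2}\kappa_n^{1/2}.
\]
By concavity, $F(r)-f\le\sigma^2(r-\rho)-2c(r-\rho)^2$. At most $CL$ of the $\kappa_n$ are nonzero, so Young's inequality yields
\[
\dot{\mathcal B}\le-c\sum_n\kappa_n(r_n-\rho)^2+CL^{-4}.
\]
Integrating and using $\mathcal B(0)\le Chy_0$ proves Eq.~\eqref{ray}.

\section{Shape of the front}

Fix $h>0$ and $T$. Let $\hat z$ be either $z(T)$ itself or, under the hypotheses of Eq.~\eqref{shape}, the truncated wave. In both cases $\hat z_k\le z_k(T)$ at positions from $\sigma(h)T$ on.

For each $s\in(0,h)$ take the ray of level $s$ with $S=T$, $\ell=\ell_0\max(1,h^{-1/2})$ and $y_0=2\ell$. Its final weights vanish up to position $\sigma(s)T$ and equal $1$ from $\sigma(s)T+4\ell$ on. Replacing $z$ by $\hat z$ therefore does not increase $\mathcal B(T)$. Integrating Eq.~\eqref{ray} over $s$ gives
\[
Q[\hat z]+\sum_{k\ge1}\Big\{\int_0^h(1-\theta_k)[\mu_k(s;s)-\mu_k(\hat z_k;s)]\,ds-e_k(\hat z_k;0)\Big\}\le Ch^{3/2}.
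\]

Put $a_k=Z_h(k/2T)$ and $a_k'=Z_h((k/2-4\ell)/T)$. Then $\theta_k=0$ for $s<a_k$ and $\theta_k=1$ for $s>a_k'$. The expression in braces is therefore at least
\[
e_k(a_k;a_k)-e_k(\hat z_k;a_k)-C(a_k'-a_k)\big(|\hat z_k-a_k|+a_k'-a_k\big).
\]
As $Z_h$ is monotone, $\sum(a_k'-a_k)^2\le Ch^2\ell$. It follows that
\begin{equation}\label{fan}
c\sum_{k\ge1}(\hat z_k-a_k)^2\le Ch^{3/2}-Q[\hat z].
\end{equation}

For the truncated wave $Q\ge0$, which proves Eq.~\eqref{shape}. This wave is monotone, and $a_k$ changes by at most $C/T$ per element. A difference of size $\delta$ at one element thus forces a difference of at least $\delta/2$ at $c\delta T$ elements. Hence $\delta^3T\le Ch^{3/2}$, which is the pointwise bound.

For the attached striker take $\hat z=z$ and $h=V$. Since $|v_0-V|\le Ct/M$, Eq.~\eqref{flux} with $K=0$ gives $|Q[z]|\le CT^2/M$. Equation~\eqref{fan} then proves Eq.~\eqref{striker}.

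\section{Position of the crest}

Let $T\ge1$, $0<h<H_*(T)$ and $t\le T$. Each cell contributes at most $hf+Ch^3$ to the sum in $Q$. For an integer $n\ge Y(t)$, monotonicity gives $\sum_{k>2n}z_k\le Cx_n$. Therefore
\begin{equation}\label{Qup}
0\le Q(h,t)\le(n-t)hf+Cnh^3+Chx_n .
\end{equation}

Put $d=t-Y(t)$, and suppose that $d$ exceeds a large constant multiple of $hT+1$. Then Eq.~\eqref{Qup} gives $x_n\ge chd$ for $Y\le n\le Y+d/2$, so $\phi_{\lceil Y\rceil}\ge chd^2$. By Eq.~\eqref{phi}, $hd^2\le CP(d+T^{1/3})$. Since $hT+P/h\ge2\sqrt T$, in all cases
\begin{equation}\label{lag}
t-Y(t)\le C(hT+P/h).
\end{equation}

The crest also cannot run far ahead of sound. If $T$ is large, $h\ge T^{-1/2}$ and $T/2\le t\le T$, then
\begin{equation}\label{lead}
K(h,t)/2\le t+2\sqrt T,\qquad Q(h,T)\le Ch^3T .
\end{equation}

To prove this, let $K=K(h,t)\ge1$. One of the elements $K$ and $K+1$ is a bond $i$, and we claim that $r_i\ge ch^2$. This is clear unless $K$ is even and $z_{K+1}<h/4$. In that case, during $[t-ch,t]$ we have $z_K\ge3h/4$ and $z_j\le h/2$ for all $j>K$. Bond $i$ then belongs to the front throughout this interval, with $r_i\ge0$ and $\dot r_i\ge h/4$. The claim follows.

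Thus $\phi_{i-2}\ge r_i\ge c/T$ if $i\ge2$, and Eq.~\eqref{far} gives the first bound. The second follows from Eq.~\eqref{Qup} with $n=\lceil T+2\sqrt T\rceil$, for which $x_n\le\phi_{n-1}\le CT^{-5}$.

\section{Slowing of the crest}\label{sec:slow}

Let $b\ge(D(T)+\sqrt T)/T$. We prove Eq.~\eqref{slow} by showing that $H_*(T)\le Cb$. Suppose that $H_*(T)>2\eta$, where $\eta=\Lambda b$. We shall fix constants $C_1$, $C_2$, $\epsilon$ and $\Lambda$ in that order. We may then assume that $b$ is as small as needed, since $H_*$ is bounded. In particular, $T\ge b^{-2}$ is large.

All times in what follows lie in $[T/2,T]$. Put $y(t)=K(\eta,t)/2$. By Eq.~\eqref{lead} and the choice of $b$, we have $|y(t)-t|\le2bT$.

\textit{The crest is usually wide.} As $h$ runs over $(\eta,2\eta)$, the index $K(h,t)$ takes at most $\nu(t)=K(\eta,t)-K(2\eta,t)+1$ values. It takes them on intervals whose lengths $\Delta_k$ sum to $\eta$. Equation~\eqref{level} and H\"older's inequality give
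\[
\int_\eta^{2\eta}\partial_tQ\,dh\ge c\sum\Delta_k^3\ge c\eta^3/\nu^2 .
\]
With Eq.~\eqref{lead}, this yields
\begin{equation}\label{width}
\int_{T/2}^T\nu^{-2}dt\le C\eta T .
\end{equation}
Hence $\nu\ge c\eta^{-1/2}$ outside a set of times of measure $T/8$. At the remaining times, at least $c\eta^{-1/2}$ bonds have amplitude above $\eta$ and position in $[y-\eta^{-1/2},y]$. We call these bonds \textit{marked}.

\textit{A family of rays.} Let $\ell=\epsilon b^{-1/2}$. For $|\lambda|\le C_1b$, take the level $\lambda_+$ and the center
\[
X_\lambda(t)=2\ell+\lambda_-T+\sigma(\lambda_+)t .
\]
Then $cT\le-\partial_\lambda X_\lambda\le CT$. Fix $C_1$ so that the two extreme centers are at least $4bT$ from $X_0$, and require $\Lambda\ge2C_1$. There is a unique $\zeta(t)\in(-C_1b,C_1b)$ with $X_{\zeta(t)}(t)=y(t)+2\ell$.

Divide $[T/2,T]$ into consecutive intervals $\mathcal I_1,\dots,\mathcal I_N$ of length between $\tau$ and $2\tau$, where $\tau=(C_2\ell)^3\ll T$. Choose $s_j\in\mathcal I_j$ with $\zeta(s_j)\ge\sup_{\mathcal I_j}\zeta-\ell/T$, and put $\beta_j=\max_{i\ge j}\zeta(s_i)$. For $\lambda\le\beta_1$, end the ray $\lambda$ at
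\[
S(\lambda)=\max\{s_j:\zeta(s_j)\ge\lambda\}.
\]
This is a non-increasing step function of $\lambda$.

At time $S(\lambda)$ the weights vanish behind the crest. Comparing terms with Eq.~\eqref{B} gives $\mathcal B(S)\ge B(\lambda_+,S)$. The integral of this lower bound over $\lambda$ is nonnegative. This is trivial if $\beta_1\le0$. Otherwise, let $S$ take the values $S_1>\dots>S_q$ on $(0,h_1],\dots,(h_{q-1},h_q]$. By Eqs.~\eqref{B} and \eqref{level}, the integral is
\[
\sum_{i<q}\big[Q(h_i,S_i)-Q(h_i,S_{i+1})\big]+Q(h_q,S_q)\ge0 .
\]
Integrating Eq.~\eqref{ray} over the family now gives
\begin{equation}\label{budget}
\int_{-C_1b}^{\beta_1}d\lambda\int_{T/2}^{S(\lambda)}dt\,\sum_n\kappa_n^\lambda\,[r_n-\rho(\lambda_+)]^2\le C(b^2\ell+b/\ell)\le Cb^{3/2}/\epsilon .
\end{equation}

\textit{The rays usually cover the marked bonds.} Call $\mathcal I_j$ \textit{regular} if $j\le N-2$ and $\beta_j-\beta_{j+2}\le\ell/T$. The $\beta_j$ are monotone, so there are at most $2+4C_1bT/\ell$ other intervals. Their total length is at most $4\tau+8C_1C_2^3\epsilon^2T$. We fix $\epsilon<1$ so that this is below $T/8$.

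Let $t$ lie in a regular interval $\mathcal I_j$, and put $\lambda_t=\zeta(t)-2\ell/T$. Then $\lambda_t\le\beta_{j+2}$. Every ray $\lambda\le\lambda_t$ therefore has $S(\lambda)\ge t+\tau$, and its width at time $t$ is
\[
L_\lambda\ge(\tau/4)^{1/3}\ge C_2\ell/2 .
\]
Moreover, $L_\lambda$ is non-increasing in $\lambda$ and at most $(2T)^{1/3}$.

Let $n$ be a marked bond, and put $d(\lambda)=X_\lambda(t)-(n-\frac12)$. Require $\Lambda\ge\epsilon^{-2}$, so that $\eta^{-1/2}\le\ell$. Then $0<d(\lambda_t)\le C\ell$, with $C$ independent of $C_2$ and $\epsilon$. We fix $C_2$ so that $d(\lambda_t)\le L_{\lambda_t}/4$.

At $\lambda=-C_1b$ we have $d\ge2bT>L_\lambda$, so we can define
\[
\lambda'=\sup\{\lambda\le\lambda_t:d(\lambda)>L_\lambda/2\}.
\]
For $\lambda'<\lambda\le\lambda_t$, and also for $\lambda=\lambda_t$, monotonicity of the widths gives $2d(\lambda)\le L_\lambda\le2d(\lambda')$. Hence $\kappa_n^\lambda\ge c/d(\lambda')$ on this range. It also gives $d(\lambda_t)\le d(\lambda')/2$, so $\lambda_t-\lambda'\ge c\,d(\lambda')/T$. Together these imply
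\[
\int_{\lambda'}^{\lambda_t}\kappa_n^\lambda\,d\lambda\ge c/T .
\]

This estimate holds for at least $c\eta^{-1/2}$ bonds, during a set of times of measure at least $T/4$. For each such bond, $r_n-\rho(\lambda_+)\ge c\eta$. The left side of Eq.~\eqref{budget} is thus at least $c\eta^{3/2}=c\Lambda^{3/2}b^{3/2}$, with $c$ independent of $\Lambda$. For large $\Lambda$ this is a contradiction, which proves Eq.~\eqref{slow}.

\section{Attenuation}

Equation~\eqref{main} is trivial if $T<1$ or $H_*(T)\le\sqrt{P/T}$. Otherwise, Eq.~\eqref{lag} with $h=\sqrt{P/T}$ gives $D(T)\le C\sqrt{PT}$. Equation~\eqref{slow} then proves Eq.~\eqref{main}.

The first bound in Eq.~\eqref{energy} follows at once. For the second we may assume $H_*(T)>0$ and take $h=H_*(T)/2$. Let $n=\lceil\max(Y,T+2\sqrt T)\rceil$. By Eq.~\eqref{lag}, the front has at most $C(hT+P/h)$ elements up to position $n$, each with energy at most $Ch^2$. The elements beyond $n$ carry at most $Cx_n\le CT^{-5}$. Hence
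\[
E_{\rm front}\le C(h^3T+Ph+T^{-5})\le CP^{3/2}T^{-1/2}.
\]

Finally, let $T$ be large, put $t_0=(T/P)^{1/4}$, and replace $H_*(T)$ by the infimum of $H$ over $[t_0,T]$. Section~\ref{sec:level} shows that $Q$ is non-decreasing on this interval. Its summands are nonnegative, so $Q\ge-t_0hf$ there. We use this in place of $Q\ge0$, with $b=C\sqrt{P/T}$ in Sec.~\ref{sec:slow}. The change adds $Ct_0$ to Eqs.~\eqref{lag} and \eqref{width}, and $Cb^2t_0$ to Eq.~\eqref{budget}. Each addition is absorbed by the existing bound. Thus $\inf_{[t_0,T]}H\le C\sqrt{P/T}$. Letting $T\to\infty$ proves $\liminf_{t\to\infty}t^{1/2}H(t)\le C\sqrt P$.

\end{document}
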